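# Combinatorial Intersection Cohomology for Polyhedral Spheres

Claude

*Autonomous unpublished manuscript*

**Abstract:** Stanley's generalized *h*-vector is defined for every Gorenstein\* lattice. For a fan it is explained by the minimal extension sheaf of Barthel–Brasselet–Fieseler–Kaup and Bressler–Lunts. We ask whether such a sheaf exists when no linear realization is given, and allow any field, any polynomial ring and arbitrary Cohen–Macaulay stalks. The answer is negative: in every dimension at least 13 there is a polyhedral sphere, all of whose cells are convex polytopes, that carries no minimal extension sheaf. The answer becomes positive after a stabilization. Every Gorenstein\* lattice over $\mathbf F_2$ is an upper interval of another one that carries a real minimal extension sheaf satisfying the Hard Lefschetz theorem, and whose *g*-vector obeys all of McMullen's conditions. Stanley's inequalities for an arbitrary Gorenstein\* lattice are not decided here.

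**Table of Contents**

- Introduction
- 0\. Preliminaries
- 1\. Minimal Extension Sheaves without a Fan
- 2\. Small Triangulations
- 3\. Wedges and the Stable Hard Lefschetz Theorem
- 4\. Spheres without a Minimal Extension Sheaf
- References

## Introduction

The generalized *h*-vector of a convex polytope depends only on its face lattice. Stanley [S₁] defined it by a recursion that makes sense for all Eulerian posets. He conjectured that its non-negativity and unimodality persist for Gorenstein\* lattices, in particular for all polyhedral spheres.

Two cases are understood, by different methods.

- For *polytopes*, minimal extension sheaves were constructed in [BBFK] and [BreLu], and Karu [Ka₁] proved the Hard Lefschetz theorem for them. The construction starts from the linear spans of the cones.
- For *simplicial* homology spheres over $\mathbf F_2$, the face ring with generic parameters has the Hard Lefschetz property. This is due to Adiprasito [Ad], Papadakis–Petrotou [PP] and Adiprasito–Papadakis–Petrotou [APP]; see also Karu–Xiao [KX]. No convex realization is needed.

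It is natural to look for a common generalization: a sheaf of Cohen–Macaulay modules on an abstract polyhedral sphere, over suitably chosen linear forms, whose stalks have the *g*-polynomials as numerators of their Hilbert series. There is a precedent. The sheaf-theoretic treatment of the *cd*-index does extend from fans to all Gorenstein\* posets, by work of Karu [Ka₂], Ehrenborg–Karu [EK] and Murai–Yanagawa [MY]. We show that the corresponding extension of intersection cohomology is impossible in general, but always possible after passing to a wedge.

In the first section we formulate the axioms of a minimal extension sheaf without reference to a fan, and check that they force Stanley's recursion. The second section treats spheres with a *small* triangulation, whose face ring is such a sheaf. This is the combinatorial counterpart of the theorem of Goresky and MacPherson [GM] on small resolutions. In the third section we show that smallness can always be achieved by multiplying the vertices at rapidly decreasing rates.

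**Theorem A.** *Let $L$ be a Gorenstein\* lattice over $\mathbf F_2$. Then $L$ is an upper interval of a Gorenstein\* lattice $\widetilde L$ with the following properties.*

1. *$\widetilde L$ carries a real minimal extension sheaf, consisting of standard graded algebras, for which the Hard Lefschetz theorem holds.*
2. *The generalized $h$-vector of $\widetilde L$ is non-negative and unimodal.*
3. *The $g$-vectors of $\widetilde L$ and of all its faces are M-sequences.*

The construction of $\widetilde L$ is a known one. It is the iterated one-point suspension, or simplicial wedge; see [PB], [JL] and [BBCG]. The Lefschetz property is imported from the simplicial case. The new point is the choice of multiplicities, which makes the triangulation small.

The last section contains the main result.

**Theorem B.** *For every $n\ge14$ there is a PL polyhedral sphere of dimension $n-1$ that carries no minimal extension sheaf over any field. Each of its cells is a simplex or an iterated pyramid over one of four octahedra.*

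The stalks are not assumed to be supported on linear subspaces, so the non-realizability of a sphere is not in itself an obstruction. Indeed, Theorem A provides sheaves on many non-realizable spheres. The obstruction comes from commutativity, which forces one linear relation among the six vertices of an octahedron. These relations are then made to contradict a dimension count, as in the classical examples of non-representable matroids.

We fall short of the numerical conjecture, which we neither prove nor disprove. The spheres of Theorem B do have unimodal *h*-vectors (Remark 4.5). They show that a general proof, even of non-negativity, cannot proceed by constructing a sheaf of the kind used for fans.

## 0. Preliminaries

**0.A Lattices:** Let $L$ be a finite graded lattice with least element $o$, greatest element $\hat1$ and rank function $\operatorname{rk}$. For $\sigma\le\tau$, let $C[\sigma,\tau]$ be the $\mathbf F_2$-vector space with basis the interval $[\sigma,\tau]$. It is graded by rank, and $\partial\rho$ is the sum of the elements of the interval covered by $\rho$.

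The lattice is *Gorenstein\** (over $\mathbf F_2$) if $C[\sigma,\tau]$ is an exact complex whenever $\sigma<\tau$. Equivalently, the order complex of every open interval is a homology sphere over $\mathbf F_2$. If $\operatorname{rk}\hat1=n+1$, we call $\Delta:=L\setminus\{\hat1\}$ a *polyhedral homology sphere of rank $n$*. The face poset of a regular CW $(n-1)$-sphere in which any two cells meet in a common face is an example.

The atoms of $L$ are its *vertices*, and $V(\sigma)$ is the set of vertices below $\sigma$. An interval of length two has exactly two middle elements, so every $\sigma$ is the join of $V(\sigma)$. Hence
$$V(\sigma\wedge\tau)=V(\sigma)\cap V(\tau)\qquad\text{and}\qquad \operatorname{rk}\sigma\le|V(\sigma)|.$$
We write $\partial\sigma:=\{\tau;\ \tau<\sigma\}$.

**0.B Stanley's polynomials:** Put $g_o:=1$. For $\sigma$ of rank $r$ and $\Delta$ of rank $n$, set
$$\kappa_\sigma:=\frac{t^r\,g_\sigma(1/t)}{(1-t)^r},\qquad h(\Delta):=(1-t)^n\sum_{\sigma\in\Delta}\kappa_\sigma .$$
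For $r>0$, the polynomial $g_\sigma$ is the part of degree $<r/2$ of $(1-t)h(\partial\sigma)$. By [S₁], the polynomial $h(\partial\sigma)$ is palindromic of degree $r-1$. This gives
$$\sum_{\tau\le\sigma}\kappa_\tau=\frac{g_\sigma}{(1-t)^r}. \tag{0.B.1}$$
For $r>0$, the series $\kappa_\sigma$ has no terms of degree $\le r/2$.

The *g*-polynomial of $L$ is $g_{\hat1}$. A simplex has $g=1$, an octahedron has $g=1+2t$, and forming a pyramid does not change $g$.

**0.C Sheaves:** The open subsets of $\Delta$ are its order ideals. A sheaf $\mathcal E$ is given by its stalks $E_\sigma$ and compatible restriction maps $E_\sigma\to E_\tau$ for $\tau\le\sigma$. It is flabby if and only if every map $E_\sigma\to\mathcal E(\partial\sigma)$ is onto. We denote the kernel of that map by $K_\sigma$.

Removing maximal elements one at a time, we obtain for a flabby graded sheaf and an order ideal $\Lambda$
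$$\operatorname{Hilb}\mathcal E(\Lambda)=\sum_{\sigma\in\Lambda}\operatorname{Hilb}K_\sigma. \tag{0.C.1}$$
Linear forms have degree one, so our degrees are half of those in [BBFK].

**0.D Simplicial complexes:** Homology spheres and balls are taken over $\mathbf F_2$. We use the following standard facts; see [S₂].

- Deleting a vertex from a homology sphere leaves a homology ball, whose boundary is the link of that vertex.
- The face ring of a homology sphere or ball is Cohen–Macaulay in characteristic 2, and hence in characteristic 0.
- If $B$ is a homology ball of dimension $r-1$, then
$$t^r\,h(B;1/t)=\sum_{F\in B\setminus\partial B}t^{|F|}(1-t)^{r-|F|}. \tag{0.D.1}$$

We also use the following theorem.

**0.1 Theorem** ([PP], [APP], [KX]). *Let $S$ be a simplicial homology sphere over $\mathbf F_2$ of dimension $n-1$, and let $k$ be an infinite field of characteristic $2$ or $0$. For generic linear forms $\theta_1,\dots,\theta_n,\ell$, the algebra $H:=k[S]/(\theta_1,\dots,\theta_n)$ has Hilbert series $h(S)$, and $\ell^{\,n-2j}\colon H^j\to H^{n-j}$ is bijective for all $j\le n/2$.*

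The sources prove this in characteristic 2. Characteristic 0 follows because surjectivity is a maximal rank condition on matrices with entries in an integral polynomial ring.

## 1. Minimal Extension Sheaves without a Fan

Let $k$ be any field, and let $A$ be a standard graded polynomial ring over $k$ in any finite number of variables.

**1.1 Definition.** *A **minimal extension sheaf** on $\Delta$ is a flabby sheaf $\mathcal E$ of finitely generated graded $A$-modules with the following properties.*

**(N)** *The stalk $E_o$ is $k$, placed in degree $0$.*

**(CM)** *For $\sigma$ of rank $r$, the module $E_\sigma$ is Cohen–Macaulay of Krull dimension $r$. We write its Hilbert series as $p_\sigma/(1-t)^r$.*

**(V)** *For $r>0$, we have $\deg p_\sigma<r/2$, and $K_\sigma$ vanishes in degrees $<r/2$.*

The minimal extension sheaf of a fan satisfies these axioms. Its stalk at a cone is free over the polynomial functions on that cone, which gives (CM). The two parts of (V) follow from the vanishing condition 1.7 and Remark 1.8 of [BBFK], together with [Ka₁]. Our definition asks for less, since the support of $E_\sigma$ may be an arbitrary cone in $\operatorname{Spec}A$.

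**1.2 Proposition.** *For a minimal extension sheaf, $p_\sigma=g_\sigma$ and $\operatorname{Hilb}K_\sigma=\kappa_\sigma$ for all $\sigma\in\Delta$. In particular,*
$$\operatorname{Hilb}\mathcal E(\Delta)=h(\Delta)/(1-t)^n .$$

*Proof:* We use induction on $r=\operatorname{rk}\sigma$, the case $r=0$ being (N). By (0.C.1), the module $\mathcal E(\partial\sigma)$ has Hilbert series $h(\partial\sigma)/(1-t)^{r-1}$. By flabbiness and (V), this agrees with $p_\sigma/(1-t)^r$ in degrees $<r/2$. Since $\deg p_\sigma<r/2$, we get $p_\sigma=g_\sigma$. Now (0.B.1) yields $\operatorname{Hilb}K_\sigma=\kappa_\sigma$. ∎

Conversely, a flabby sheaf satisfying (N), (CM) and $p_\sigma=g_\sigma$ for all $\sigma$ satisfies (V), by (0.B.1) and (0.C.1). Thus the definition covers *every* flabby sheaf with Cohen–Macaulay stalks that realizes Stanley's polynomials.

**1.3 Definition.** *A minimal extension sheaf satisfies the **Hard Lefschetz theorem** if there are linear forms $\theta_1,\dots,\theta_n,\ell\in A$ with two properties. First, $\mathcal E(\Delta)$ is finite and free over $k[\theta_1,\dots,\theta_n]$. Second, on*
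$$IH(\Delta):=\mathcal E(\Delta)/(\theta_1,\dots,\theta_n)\,\mathcal E(\Delta)$$
*the maps $\ell^{\,n-2j}\colon IH^j\to IH^{n-j}$ are bijective for $j\le n/2$.*

In that case $h(\Delta)$ is the Hilbert series of $IH(\Delta)$, so it is non-negative and unimodal.

## 2. Small Triangulations

We fix a total order on the vertices of $L$ and denote by $v(\sigma)$ the first vertex of $\sigma\ne o$. The *pulling triangulation* is defined recursively by $o':=\{\emptyset\}$ and
$$\sigma':=v(\sigma)*D_\sigma,\qquad D_\sigma:=\bigcup_{\tau\le\sigma,\ v(\sigma)\notin V(\tau)}\tau' .$$
For an order ideal $\Lambda$, we put $\Lambda':=\bigcup_{\sigma\in\Lambda}\sigma'$. The construction is classical for polytopes. We include the proof that it works for Gorenstein\* lattices.

**2.1 Lemma.** *Let $\sigma\in L$ have rank $r>0$.*

*i) For $\tau\le\sigma$, the complex $\tau'$ is the subcomplex of $\sigma'$ induced on $V(\tau)$.*

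*ii) The complex $(\partial\sigma)'$ is a homology sphere of dimension $r-2$, and $\sigma'$ is a homology ball with boundary $(\partial\sigma)'$.*

*Proof:* We argue by induction on $r$ and write $v:=v(\sigma)$.

(i) Let $\tau<\sigma$. If $v\notin V(\tau)$, then $\tau'\subset D_\sigma$. Otherwise $v=v(\tau)$ and $D_\tau\subset D_\sigma$. In both cases $\tau'\subset\sigma'$.

Conversely, let $F\in\sigma'$ be contained in $V(\tau)$. Then $F\setminus\{v\}$ lies in some $\rho'$ with $\rho<\sigma$ and $v\notin V(\rho)$. By induction it lies in $(\rho\wedge\tau)'$. If $v\notin V(\tau)$, this gives $F\in\tau'$. If $v\in V(\tau)$, it gives $F\setminus\{v\}\in D_\tau$, so again $F\in\tau'$.

It follows that $\tau'\cap\rho'=(\tau\wedge\rho)'$. It also follows that a simplex $F$ belongs to $\tau'$ exactly when $\tau$ lies above the *carrier* of $F$, the join of its vertices.

(ii) Let $F\in(\partial\sigma)'$ have carrier $\gamma$. For $\gamma\le\tau<\sigma$, let $c_\tau$ be the sum of all facets of $\operatorname{lk}_{\tau'}F$, viewed in the augmented chain complex of $\operatorname{lk}_{(\partial\sigma)'}F$.

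By induction, $\tau'$ is a homology ball with boundary $(\partial\tau)'$. Hence $\partial c_\tau$ is the sum of the $c_\rho$ over all $\rho\ge\gamma$ covered by $\tau$. Moreover, $c_\tau$ spans the homology of the pair $(\operatorname{lk}_{\tau'}F,\ \operatorname{lk}_{(\partial\tau)'}F)$, whose second member is void for $\tau=\gamma$.

Filtering by the rank of the carrier, we see that $\tau\mapsto c_\tau$ is a quasi-isomorphism from the subcomplex of $C[\gamma,\sigma]$ spanned by $[\gamma,\sigma)$. Since $C[\gamma,\sigma]$ is exact, the link of $F$ has the homology of a sphere of dimension $r-2-|F|$. Thus $(\partial\sigma)'$ is a homology sphere.

The last assertion is clear for $r=1$. For $r\ge2$, the complex $D_\sigma$ is obtained from $(\partial\sigma)'$ by deleting $v$, so it is a homology ball. Its cone $\sigma'$ is a homology ball with boundary $D_\sigma\cup(v*\operatorname{lk}v)=(\partial\sigma)'$. ∎

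**2.2 Definition.** *The triangulation $\Delta'$ is **small** if every non-empty simplex $F\in\Delta'$ with carrier $\sigma$ satisfies $2|F|>\operatorname{rk}\sigma$.*

**2.3 Theorem.** *Assume that $\Delta'$ is small, and let $k$ be an infinite field of characteristic $0$ or $2$. Then the face rings $E_\sigma:=k[\sigma']$ form a minimal extension sheaf that satisfies the Hard Lefschetz theorem. All polynomials $g_\sigma$ with $\sigma\in L$, including $g_{\hat1}$, are M-sequences.*

*Proof:* Let $A$ have one variable for each vertex. Comparing monomial bases and using $\tau'\cap\rho'=(\tau\wedge\rho)'$, we find $\mathcal E(\Lambda)=k[\Lambda']$ for every non-empty order ideal $\Lambda$. So $\mathcal E$ is flabby. Condition (N) is clear, and (CM) follows from Lemma 2.1.

The interior simplices of $\sigma'$ are those with carrier $\sigma$, and they have more than $r/2$ vertices. Hence $K_\sigma$ vanishes in degrees $\le r/2$. By (0.D.1), the numerator $p_\sigma=h(\sigma')$ has degree $<r/2$. This proves (V).

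By Proposition 1.2, we have $h(\Delta)=h(\Delta')$, and $g_\sigma=h(\sigma')$ for $\sigma\in\Delta$. The latter is the Hilbert series of an Artinian reduction of $k[\sigma']$, so it is an M-sequence. Theorem 0.1, applied to $\Delta'$, gives the Hard Lefschetz theorem. It also shows that $g_{\hat1}$ is the Hilbert series of the standard graded algebra $IH(\Delta)/(\ell)$. ∎

## 3. Wedges and the Stable Hard Lefschetz Theorem

Let $V$ be the vertex set of $L$, and choose a positive integer $w_v$ for each $v\in V$. We replace $v$ by the set of copies $I_v:=\{(v,1),\dots,(v,w_v)\}$ and put $\widetilde V:=\bigcup_v I_v$. For $X\subset\widetilde V$, we write $X_v:=X\cap I_v$.

**3.1 Definition.** *The **wedge** $L(w)$ consists of those $X\subset\widetilde V$ for which the set $\{v;\ X_v=I_v\}$ equals $V(\sigma)$ for some $\sigma\in L$. We then write $\sigma=\pi(X)$. The order is inclusion.*

An element of $X$ is called an *apex* of $X$ if it is a copy of a vertex outside $V(\pi(X))$.

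**3.2 Proposition.** *The wedge $L(w)$ is a Gorenstein\* lattice with rank function*
$$\operatorname{rk}X=|X|-|V(\pi(X))|+\operatorname{rk}\pi(X).$$
*It has an upper interval isomorphic to $L$.*

*Proof:* The family $L(w)$ contains $\widetilde V$ and is closed under intersection, so it is a lattice. The interval above $\{(v,i);\ i\ge2\}$ is isomorphic to $L$ by means of $\pi$.

*Gradedness.* Let $Z'\subset Z$ have images $\rho'\le\rho$. The difference of the proposed ranks is
$$(\operatorname{rk}\rho-\operatorname{rk}\rho')+\bigl(|Z\setminus Z'|-|V(\rho)\setminus V(\rho')|\bigr), \tag{3.2.1}$$
and both summands are non-negative. The following two operations lower the proposed rank of $Z$ by one:

- remove an apex;
- choose $\rho''$ covered by $\rho$, and remove one copy of each vertex in $V(\rho)\setminus V(\rho'')$.

If $Z'\ne Z$, one of these operations can be performed without losing an element of $Z'$. Hence $L(w)$ is graded as claimed, and the operations describe all covering relations.

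*Intervals of length two.* Suppose that (3.2.1) equals $2$.

- If $\rho'=\rho$, two apices have been removed.
- If $\rho$ covers $\rho'$, then one copy of each vertex in $V(\rho)\setminus V(\rho')$ has been removed, together with one further element. That element is an apex or a second copy of one of these vertices.
- If $[\rho',\rho]$ has length two, the middle elements of $[Z',Z]$ correspond to those of $[\rho',\rho]$.

In each case there are exactly two middle elements. Hence $\partial^2=0$.

*Exactness.* Let $X<Y$ have images $\sigma\le\tau$. For $v\notin V(\tau)$, the component $Z_v$ of an element $Z\in[X,Y]$ varies freely in the Boolean interval $[X_v,Y_v]$. If one of these intervals is non-trivial, then $C[X,Y]$ has an exact tensor factor and is exact.

Otherwise $\sigma<\tau$, and we filter $C[X,Y]$ by $\operatorname{rk}\pi(Z)$. The part with $\pi(Z)=\rho$ is the tensor product, over $v\in V(\tau)\setminus V(\rho)$, of the complexes spanned by the Boolean intervals $[X_v,I_v]$ without their top element. Each factor has one-dimensional homology, spanned by the sum of the coatoms. Let $c_\rho$ be the product of these sums.

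By the description of the covering relations, $\partial c_\rho$ is the sum of the $c_{\rho'}$ over all $\rho'\ge\sigma$ covered by $\rho$. Hence $\rho\mapsto c_\rho$ is a quasi-isomorphism, up to a shift, from the exact complex $C[\sigma,\tau]$ to $C[X,Y]$. ∎

We now order $V$ arbitrarily and order $\widetilde V$ lexicographically. We call $w$ *dominant* if $w_v>\sum_{u>v}w_u$ for all $v$. Decreasing powers of two are an example.

**3.3 Theorem (Stable Smallness).** *If $w$ is dominant, then the pulling triangulation of $L(w)\setminus\{\hat1\}$ is small.*

*Proof:* Let $F$ be a non-empty simplex with carrier $X$, and put $\sigma:=\pi(X)$. Since $\operatorname{rk}X\le|X|$, it suffices to show that $2|F|>|X|$.

Removing an apex from $X$ leaves a proper face. Hence $F$ contains all apices of $X$; let $s$ be their number. If $\sigma=o$, then $F=X$ and we are done.

Otherwise put $v:=v(\sigma)$. We claim that $F$ contains $I_v$. Let $Y:=\bigcup_{u\in V(\sigma)}I_u$ be $X$ without its apices, and put $G:=F\cap Y$. By Lemma 2.1 we have $G\in Y'$. The carrier of $G$ is $Y$, because adding the apices to a proper face of $Y$ gives a proper face of $X$.

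The first vertex of $Y$ is $(v,1)$. By the definition of $Y'$, the set $G\setminus\{(v,1)\}$ therefore lies in a face $Z<Y$ with $(v,1)\notin Z$. In particular $v\notin V(\pi(Z))$. If $G_v\ne I_v$, then $(Z\setminus I_v)\cup G_v$ is again a face, with the same image under $\pi$ as $Z$. It contains $G$ and is properly contained in $Y$, a contradiction. This proves the claim.

Dominance now gives
$$|X|=s+\sum_{u\in V(\sigma)}w_u<s+2w_v\le2|F|. \qquad∎$$

*Proof of Theorem A:* Take $\widetilde L:=L(w)$ for a dominant $w$. Apply Proposition 3.2, Theorem 3.3, and Theorem 2.3 with $k=\mathbf R$. ∎

## 4. Spheres without a Minimal Extension Sheaf

Throughout this section, $\mathcal E$ denotes a minimal extension sheaf on $\Delta$ over some field $k$. Extension of scalars preserves the axioms, so we may assume that $k$ is infinite. By (CM), each stalk $E_\sigma$ is then free over a subalgebra generated by linear forms. By Proposition 1.2, it is generated as an $A$-module in degrees $\le\deg g_\sigma$.

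**4.1 The vector of a vertex.** By Proposition 1.2, all stalks are one-dimensional in degree $0$. Each is spanned there by a section $1$ that restricts to $1\in E_o$.

In degree $1$, the space $K_\sigma^1$ is one-dimensional if $\sigma$ is a vertex and zero otherwise. Hence restriction to the vertices gives an isomorphism
$$E_\sigma^1\;\cong\;\bigoplus_{v\in V(\sigma)}E^1_v .$$
We choose a basis vector $e_v$ of each $E_v^1$ and define $a_v\in(A^1)^*$ by
$$\theta\cdot1=a_v(\theta)\,e_v\quad\text{in }E_v\qquad(\theta\in A^1).$$
The map $A^1\to E^1_\sigma$, $\theta\mapsto\theta\cdot1$, is thus onto if and only if the vectors $a_v$, for $v\in V(\sigma)$, are linearly independent.

**4.2 Lemma.** *i) If $\sigma$ is a simplex, the vectors $a_v$ with $v\in V(\sigma)$ are linearly independent.*

*ii) If $\sigma$ is an octahedron, they are linearly dependent.*

*Proof:* (i) Since $g_\sigma=1$, the module $E_\sigma$ is generated by $1$. So $A^1\to E^1_\sigma$ is onto.

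(ii) Assume that the six vectors are independent. Since $g_\sigma=1+2t$, the module $E_\sigma$ is generated in degrees $\le1$. As $A^1\to E^1_\sigma$ is onto, it is generated by $1$ alone.

Choose $\xi_v\in A^1$, for $v\in V(\sigma)$, with $a_u(\xi_v)=\delta_{uv}$ for all $u\in V(\sigma)$. A linear form on which all six $a_u$ vanish annihilates $1$, and hence all of $E_\sigma$. So $E_\sigma$ is a cyclic module over the polynomial ring in the six $\xi_v$.

Let $u,v$ be opposite vertices. A proper face $\tau$ of $\sigma$ misses one of them, say $u$. Then $\xi_u\cdot1=0$ in $E_\tau$, and so $\xi_u\xi_v\cdot1=0$ in $E_\tau$. Thus the element $\xi_u\xi_v\cdot1$ of $E_\sigma$ lies in $K_\sigma^2$. That space is zero, because
$$\operatorname{Hilb}K_\sigma=\frac{2t^3+t^4}{(1-t)^4}.$$

Hence $E_\sigma$ is annihilated by the three products $\xi_u\xi_v$ that belong to the three diagonals. They form a regular sequence in a polynomial ring in six variables, so $\dim E_\sigma\le3$. But $\sigma$ has rank $4$, which contradicts (CM). ∎

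**4.3 Proposition.** *Let $T,T_1,\dots,T_4$ be disjoint sets of three vertices each. Assume that $\Delta$ contains*

- *for each $i$, an octahedron with vertex set $T\cup T_i$ that has $T$ as a face;*
- *a simplex with vertex set $B:=T_1\cup\dots\cup T_4$.*

*Then $\Delta$ carries no minimal extension sheaf.*

*Proof:* Suppose that it does. By Lemma 4.2, the vectors of $T$ span a space $U$ of dimension $3$, and those of $T\cup T_i$ span a space of dimension at most $5$. So the vectors of each $T_i$ span a space of dimension at most $2$ modulo $U$. All fifteen vectors therefore span a space of dimension at most $3+4\cdot2=11$. But the twelve vectors of $B$ are independent. ∎

It remains to place this configuration in a sphere.

**4.4 Theorem.** *For every $n\ge14$, there is a PL polyhedral sphere of dimension $n-1$ that satisfies the hypothesis of Proposition 4.3. Each of its cells is a simplex or an iterated pyramid over one of the four octahedra.*

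*Proof:* Write $T=\{x,y,z\}$ and $T_i=\{x_i,y_i,z_i\}$, and put $\sigma_i:=T\cup T_i$ and $W:=T\cup B$. The edges $xx_i$, $yy_i$, $zz_i$ are called the *diagonals* of $\sigma_i$. Let $S_0$ be the boundary of an $n$-simplex whose $n+1\ge15$ vertices include $W$.

*Step 1.* For each $i$ and each $u\in B\setminus T_i$, perform a stellar subdivision at the face $\sigma_i\cup\{u\}$. These are distinct sets of seven elements, so none of them is destroyed before its turn. In the resulting simplicial sphere $S_1$, the sets $\sigma_i$ and $B$ are still faces. The link
$$\Lambda_i:=\operatorname{lk}_{S_1}\sigma_i$$
contains no vertex of $W$.

*Step 2.* Subdivide the twelve diagonals, and call the result $S_2$. The simplex $B$ contains no diagonal, so it survives. Let $\mu_i$ be the triangle spanned by the midpoints of the three diagonals of $\sigma_i$.

A simplex of $S_2$ that contains $\mu_i$ lies in a simplex $\sigma_i\cup\lambda$ of $S_1$, with $\lambda\in\Lambda_i$. By Step 1, the only diagonals in $\sigma_i\cup\lambda$ are those of $\sigma_i$. Its subdivision is therefore the join of $\lambda$ with three subdivided edges. Consequently, the closed star of $\mu_i$ in $S_2$ is
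$$\mu_i*\partial O_i*\Lambda_i,\qquad\text{where}\quad \partial O_i:=\{x,x_i\}*\{y,y_i\}*\{z,z_i\}$$
is the boundary of an octahedron $O_i$. This star contains no vertex of $\mu_j$ for $j\ne i$. In particular, the four stars have disjoint interiors.

*Step 3.* For each $i$, replace the ball $\mu_i*\partial O_i*\Lambda_i$ by
$$\partial\mu_i*O_i*\Lambda_i ,$$
where $O_i$ is taken as a single three-dimensional cell. Both are PL balls of dimension $n-1$ with boundary $\partial\mu_i*\partial O_i*\Lambda_i$. The result $\Delta$ is thus a regular cell decomposition of the PL sphere.

Its cells are the simplices of $S_2$ that contain no $\mu_i$, and the iterated pyramids $O_i*\gamma$ with $\gamma\in\partial\mu_i*\Lambda_i$. Such a $\gamma$ is disjoint from $W$. The octahedra $O_i$ and the simplex $B$ are among the cells.

Each cell is determined by its vertex set, and we check that any two cells meet in a common face.

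- For two simplices this is clear.
- A simplex of $\Delta$ contains no diagonal, so its vertices in $\sigma_i$ span a proper face of $O_i$. Hence it meets $O_i*\gamma$ in a common face.
- The cells $O_i*\gamma$ and $O_i*\gamma'$ meet in $O_i*(\gamma\cap\gamma')$.
- For $i\ne j$, the cells $O_i*\gamma$ and $O_j*\gamma'$ meet in the simplex $T\cup(\gamma\cap\gamma')$.

So $\Delta$ is a polyhedral sphere with the required properties. ∎

Theorem B follows from Proposition 4.3 and Theorem 4.4.

**4.5 Remark.** These spheres satisfy Stanley's unimodality conjecture. By 0.B, Step 3 changes the *h*-polynomial by
$$t^3\bigl((2+t)(1+t+t^2)-(1+t)^3\bigr)\,h(\Lambda_i)=t^3\,h(\Lambda_i)$$
for each $i$. Hence
$$h(\Delta)=h(S_2)+t^3\sum_{i=1}^4h(\Lambda_i).$$
The complexes $S_2$ and $\Lambda_i$ are boundaries of simplicial polytopes, of dimensions $n$ and $n-6$ respectively. So all summands are non-negative, unimodal and symmetric about $n/2$.

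For fans, a minimal extension sheaf induces one on every transversal fan [BBFK, Section 2]. The analogous statement fails for lattices.

**4.6 Corollary.** *There is a Gorenstein\* lattice that carries a real minimal extension sheaf satisfying the Hard Lefschetz theorem, while one of its upper intervals carries no minimal extension sheaf over any field.*

*Proof:* Apply Theorem A to the face lattice of a sphere from Theorem B. ∎
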